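\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[A short proof of non-degeneracy]{A short proof of non-degeneracy\\ for the critical Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank, Kim and Pistoia that the ground states of
$$
-\Delta U = V^p,\quad -\Delta V = U^q \quad\text{in } \R^N
$$
are non-degenerate whenever $N\geq 3$, $p,q>0$ and $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. The positivity of the Green function of a half-space shows that every finite energy solution of the linearized system is radial up to a translation mode. The radial solutions are then read off from a Volterra equation. The same argument applies to solutions which are only assumed to tend to zero at infinity.
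\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq 3$ and let $p,q>0$ lie on the \emph{critical hyperbola}
\begin{equation}\label{eq:hyp}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N} \,.
\end{equation}
This note is concerned with the Lane--Emden system
\begin{equation}\label{eq:le}
-\Delta U = V^p,\qquad -\Delta V = U^q,\qquad U,V>0 \qquad\text{in } \R^N .
\end{equation}
Its energy space is
$$
\cE := \dot W^{2,\frac{p+1}p}(\R^N)\times \dot W^{2,\frac{q+1}q}(\R^N) \,,
$$
where $\dot W^{2,s}(\R^N)$ is the completion of $C_c^\infty(\R^N)$ in the norm $\|\Delta\,\cdot\,\|_{L^s}$. By Sobolev's inequality and \eqref{eq:hyp}, $\cE$ embeds into $L^{q+1}\times L^{p+1}$.

A \emph{ground state} is a solution $(U,V)\in\cE$ of \eqref{eq:le} whose first component minimizes the quotient $\|\Delta u\|_{L^{(p+1)/p}}/\|u\|_{L^{q+1}}$. Ground states exist by the work of Lions \cite{Li}. They are classical solutions, radially symmetric about some point, and unique up to translations and dilations; see \cite{AlLiTr,HuvdV,Li,Wa}.

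\medskip

Linearizing \eqref{eq:le} at a ground state gives
\begin{equation}\label{eq:lin}
\begin{cases}
-\Delta\Psi = p\,V^{p-1}\Phi & \text{in } \R^N,\\
-\Delta\Phi = q\,U^{q-1}\Psi & \text{in } \R^N.
\end{cases}
\end{equation}
The symmetries of \eqref{eq:le} supply $N+1$ solutions of this system. Differentiating the family of solutions $(\delta^{\frac N{q+1}}U(\delta x),\delta^{\frac N{p+1}}V(\delta x))$ at $\delta=1$ gives the dilation mode
$$
(\Psi_0,\Phi_0) := \Big(x\cdot\nabla U+\frac N{q+1}\,U,\ x\cdot\nabla V+\frac N{p+1}\,V\Big) \,,
$$
where $\frac N{q+1}=\frac{2(p+1)}{pq-1}$ and $\frac N{p+1}=\frac{2(q+1)}{pq-1}$ by \eqref{eq:hyp}. The translation modes are
$$
(\Psi_i,\Phi_i) := (\partial_i U,\partial_i V)\,,\qquad i=1,\dots,N \,.
$$
\emph{Non-degeneracy} means that these modes span all solutions of \eqref{eq:lin} that are small at infinity. It is a basic tool in blow-up analysis; see, for instance, the recent classification of all classical solutions of \eqref{eq:le} in \cite{GuHuPeYu}. After results for $p=1$ by Lu and Wei \cite{LuWe} and in perturbative regimes by Kim and Pistoia \cite{KiPi}, it was established on the whole hyperbola by Frank, Kim and Pistoia \cite[Theorem 1]{FrKiPi}. Our aim is to give a simpler proof of their theorem, which reads as follows.

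\begin{theorem}\label{thm:main}
Let $N\geq 3$, let $p,q>0$ satisfy \eqref{eq:hyp} and let $(U,V)$ be a ground state of \eqref{eq:le}. Then every solution $(\Psi,\Phi)\in\cE$ of \eqref{eq:lin} lies in the span of $(\Psi_i,\Phi_i)$, $i=0,1,\dots,N$.
\end{theorem}

The proof in \cite{FrKiPi}, which is the only one we know of, expands $(\Psi,\Phi)$ in spherical harmonics. Degrees $0$ and $1$ are treated by a monotonicity lemma for ODEs. Most of the work goes into the higher degrees. These require a Wronskian-type identity, a case analysis according to the position of the first zeros of the two components, and Hardy and Sobolev inequalities to control a boundary term at infinity.

Here we make no expansion. All non-radial solutions are dealt with at once by the chain of inequalities \eqref{eq:chain}, which uses only the triangle inequality and Tonelli's theorem. No zeros have to be located and no boundary terms appear.

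The ingredients have a long history. The use of a directional derivative as a positive solution in a half-domain, in order to prove symmetry for a linearized scalar equation, can be found in Damascelli, Grossi and Pacella \cite{DaGrPa}. Fall and Weth \cite{FaWe} combined reflections with a Picone identity to prove non-radial non-degeneracy for a fractional equation in $\R^N$; see \cite{dPMuWe,SuZhZh} for recent related treatments of odd solutions. The comparison of a solution with its absolute value is the classical Perron--Frobenius argument for positive kernels \cite{Je}, and Perron--Frobenius theory is applied degree by degree in non-degeneracy proofs such as \cite{Le}. Our radial step exploits the same sign structure as \cite[Lemma 5]{FrKiPi}. What we add is the observation that reflection, carried out on the integral form of \eqref{eq:lin}, needs neither a quadratic form nor any bound on $V^{p-1}$ and $U^{q-1}$. It therefore works directly in $\cE$, even if $p<1$ or $q<1$, when one of these coefficients is unbounded.

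\medskip

The method also yields the companion result \cite[Corollary 3]{FrKiPi}, without the iterative improvement of decay rates by which it is obtained there.

\begin{theorem}\label{thm:decay}
Let $N,p,q$ and $(U,V)$ be as in Theorem \ref{thm:main}. Then every weak solution $(\Psi,\Phi)$ of \eqref{eq:lin} that tends to zero at infinity lies in the span of $(\Psi_i,\Phi_i)$, $i=0,1,\dots,N$.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:decay} in Section \ref{sec:decay}.

%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Integral representation}\label{subsec:prelim}

We place the center of symmetry of $(U,V)$ at the origin, which only changes the dilation mode by a combination of translation modes. We identify radial functions with functions of $r=|x|$ and put
$$
a:=p\,V^{p-1},\qquad b:=q\,U^{q-1}.
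$$
By interior elliptic regularity, the positive radial functions $U,V,a,b$ are smooth, and so is every distributional solution of \eqref{eq:lin}. It suffices to consider real solutions. A smooth radial function $w$ satisfies
\begin{equation}\label{eq:radial}
w'(r)=\int_0^r (s/r)^{N-1}\,\Delta w(s)\,ds \,,
\end{equation}
and in particular $U'<0$ and $V'<0$ for $r>0$.

Every pair $(\Psi,\Phi)\in\cE$ satisfies
\begin{equation}\label{eq:int}
\Psi\in L^{q+1},\qquad \Delta\Psi\in L^{\frac{p+1}p},\qquad \Phi\in L^{p+1},\qquad \Delta\Phi\in L^{\frac{q+1}q} .
\end{equation}
Let $\cK$ be the vector space of all solutions of \eqref{eq:lin} with these four properties.

Let $\Gamma(x)=((N-2)|\mathbb S^{N-1}|)^{-1}|x|^{2-N}$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiLo} says that convolution with $\Gamma$ maps $L^s$ into $L^t$ if $1<s<t<\infty$ and $\frac1t=\frac1s-\frac2N$. By \eqref{eq:hyp} it applies to $(s,t)=(\frac{p+1}p,q+1)$ and $(\frac{q+1}q,p+1)$. Hence each component $w$ of a pair satisfying \eqref{eq:int} obeys
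\begin{equation}\label{eq:rep}
w=\Gamma*(-\Delta w) \,,
\end{equation}
with absolute convergence almost everywhere. Indeed, the difference of the two sides is a harmonic function in $L^{q+1}$ or in $L^{p+1}$, and so it vanishes.

Let us check that the $N+1$ modes belong to $\cK$. By \eqref{eq:rep} for $U$, Newton's theorem and \eqref{eq:radial},
\begin{equation}\label{eq:newton}
U(x)\geq\int_{|y|<r}\Gamma(x-y)\,V(y)^p\,dy=\Gamma(x)\int_{|y|<r}V^p\,dy=\frac{r\,|U'(r)|}{N-2} \,.
\end{equation}
Since $|\nabla U|/U$ is bounded on the unit ball, we get $(1+r)|\nabla U|\leq CU$, and the same holds for $V$. Thus
\begin{equation}\label{eq:modes}
|\Psi_i|\leq CU\,,\qquad |\Phi_i|\leq CV\qquad\text{for } i=0,1,\dots,N \,.
\end{equation}
Then \eqref{eq:lin} gives $|\Delta\Psi_i|\leq CV^p$ and $|\Delta\Phi_i|\leq CU^q$, so $(\Psi_i,\Phi_i)\in\cK$. Moreover, by H\"older's inequality, every $(\Psi,\Phi)\in\cK$ satisfies
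\begin{equation}\label{eq:finite}
\int_{\R^N} b\,|\nabla U|\,|\Psi|\,dx\leq C\int_{\R^N}U^q\,|\Psi|\,dx<\infty \,.
\end{equation}

The theorem reduces to the following two assertions.

\begin{proposition}\label{prop:main}
Let $(\Psi,\Phi)\in\cK$.
\begin{enumerate}
\item[(a)] If $\Psi$ and $\Phi$ are radial and $\Psi(0)=0$, then $(\Psi,\Phi)\equiv0$.
\item[(b)] If $\int_{\R^N}b\,\Psi\,\nabla U\,dx=0$, then $\Psi$ and $\Phi$ are radial.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\Psi,\Phi)\in\cK$. By radial symmetry, the matrix with entries $\int b\,\partial_iU\,\partial_jU\,dx$ is a positive multiple of the identity. So after subtracting a combination of translation modes we have $\int b\,\Psi\,\nabla U\,dx=0$, and $(\Psi,\Phi)$ is radial by (b). The dilation mode is radial and $\Psi_0(0)=\frac N{q+1}U(0)\neq0$. After subtracting a multiple of it we have $\Psi(0)=0$, and what remains is zero by (a).
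\end{proof}

The next two subsections contain the proofs of (a) and (b).

%%%%%%%%%%%%%%%%%%

\subsection{Uniqueness of radial solutions}\label{subsec:radial}

\begin{proof}[Proof of Proposition \ref{prop:main}. Part (a)]
Changing the sign of the pair if necessary, we assume that $c:=\Phi(0)\geq0$. The vector $z:=(-\Psi,\Phi)$ satisfies
$$
\Delta z=Mz\,,\qquad z(0)=(0,c)\,,\qquad\text{where}\quad M:=\begin{pmatrix}0&a\\ b&0\end{pmatrix}.
$$
Integrating \eqref{eq:radial}, we obtain the Volterra equation
$$
z=z(0)+Tz\,,\qquad (Tz)(r):=\int_0^r\!\int_0^t (s/t)^{N-1}M(s)\,z(s)\,ds\,dt \,.
$$
For every $R>0$, the norm of $T^n$ on $C([0,R];\R^2)$ is at most $m^nR^{2n}/(2n)!$, where $m:=\max_{[0,R]}(a+b)$. Iteration therefore gives $z=\sum_{n\geq0}T^n(0,c)$. All terms of this series have non-negative components, so $\Phi\geq c$ in $\R^N$. As $\Phi\in L^{p+1}$, this forces $c=0$, and then the series gives $z\equiv0$.
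\end{proof}

%%%%%%%%%%%%%%%%%%

\subsection{A reflection argument}\label{subsec:reflection}

\begin{proof}[Proof of Proposition \ref{prop:main}. Part (b)]
Fix a unit vector $e$. Let $H:=\{x:\ x\cdot e>0\}$, let $\bar x:=x-2(x\cdot e)e$ be the reflection of $x$ in $\partial H$, and let
$$
(Gh)(x):=\int_H\big(\Gamma(x-y)-\Gamma(x-\bar y)\big)\,h(y)\,dy\,,\qquad x\in H \,.
$$
The kernel of $G$ is symmetric and strictly positive on $H\times H$, because
$$
|x-\bar y|^2=|x-y|^2+4(x\cdot e)(y\cdot e) \,.
$$
For a function $w$ that is odd under the reflection, \eqref{eq:rep} reads $w=G(-\Delta w)$ in $H$. We apply this to the two odd elements $(f,g)$ and $(\psi,\phi)$ of $\cK$ given by
\begin{gather*}
f:=-e\cdot\nabla U\,,\qquad g:=-e\cdot\nabla V\,,\\
\psi(x):=\Psi(x)-\Psi(\bar x)\,,\qquad\phi(x):=\Phi(x)-\Phi(\bar x) \,,
\end{gather*}
and find that, almost everywhere in $H$,
$$
f=G(ag)\,,\qquad g=G(bf)\,,\qquad \psi=G(a\phi)\,,\qquad\phi=G(b\psi) \,.
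$$
Since $U',V'<0$, the functions $f$ and $g$ are positive in $H$. Since $bf$ is odd, the hypothesis gives
$$
\int_H bf\psi\,dx=\int_{\R^N}bf\,\Psi\,dx=0 \,.
$$

Suppose that $\psi\not\equiv0$. Then $\psi$ takes both signs in $H$, and so, by the strict positivity of the kernel,
\begin{equation}\label{eq:triangle}
|\psi|\leq G(a|\phi|)\qquad\text{and}\qquad|\phi|<G(b|\psi|)\qquad\text{a.e. in } H \,.
\end{equation}
We integrate the first inequality against $bf$ and the second against $ag$, and we move $G$ to the other factor by Tonelli's theorem. This yields
\begin{equation}\label{eq:chain}
\int_H bf|\psi|\leq\int_H G(bf)\,a|\phi|=\int_H ag|\phi|<\int_H G(ag)\,b|\psi|=\int_H bf|\psi| \,.
\end{equation}
The strict inequality survives integration because the last integral is finite by \eqref{eq:finite}. We have reached a contradiction.

Thus $\psi\equiv0$, and then $\phi=-a^{-1}\Delta\psi\equiv0$. As $e$ was arbitrary, $\Psi$ and $\Phi$ are invariant under the reflection in every hyperplane through the origin. Any two points of equal norm are exchanged by such a reflection, so $\Psi$ and $\Phi$ are radial.
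\end{proof}

This completes the proof of Theorem \ref{thm:main}.

%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}

We keep the notation of Section \ref{sec:main}. Two further facts are needed. The first is part of the asymptotics of the ground state found by Hulshof and Van der Vorst \cite[Theorem 2]{HuvdV}:
\begin{equation}\label{eq:hv}
\text{if } p\leq q, \text{ then } |x|^{N-2}\,V(x) \text{ has a finite limit as } |x|\to\infty \,.
\end{equation}
The second takes the place of \eqref{eq:rep}.

\begin{lemma}\label{lem:mp}
Let $w\in C^2(\overline H)$ vanish on $\partial H$ and tend to zero at infinity. Then $|w|\leq G(|\Delta w|)$ in $H$, where the right side may be infinite. If $\Delta w$ takes both signs in $H$, then the inequality is strict at every point of $H$.
\end{lemma}

We first deduce the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem \ref{thm:decay}]
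The statement is symmetric in the two components, so let $p\leq q$. Let $\cK_0$ be the space of solutions of \eqref{eq:lin} that tend to zero at infinity. Its elements are smooth and hence bounded. The radially decreasing functions $U\in L^{q+1}$ and $V\in L^{p+1}$ tend to zero, so by \eqref{eq:modes} the $N+1$ modes belong to $\cK_0$.

We repeat the proofs of Proposition \ref{prop:main} and Theorem \ref{thm:main} for $(\Psi,\Phi)\in\cK_0$. The conditions \eqref{eq:int} on $(\Psi,\Phi)$ were used in three places.
\begin{enumerate}
\item[(i)] They gave \eqref{eq:finite}. The analogue of \eqref{eq:newton} for $V$ is $V(x)\geq\Gamma(x)\int_{|y|<|x|}U^q\,dy$. Together with \eqref{eq:hv} it shows that $U^q\in L^1$, so \eqref{eq:finite} holds for every bounded $\Psi$.
\item[(ii)] They excluded $\Phi\geq c>0$ in Subsection \ref{subsec:radial}. The decay of $\Phi$ excludes this as well.
\item[(iii)] They gave \eqref{eq:triangle}. This now follows from Lemma \ref{lem:mp} with $w=\psi$ and $w=\phi$.
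\end{enumerate}
The identities $f=G(ag)$ and $g=G(bf)$ involve only the ground state, and the rest of the argument is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mp}]
Let $h_+$ and $h_-$ be the positive and negative parts of $-\Delta w$, and let $B_R:=\{|x|<R\}$. The function $w-G(1_{B_R}h_+)$ is subharmonic in $H\cap B_R$ and continuous up to the boundary, where it is at most $\sup_{H\cap\partial B_R}|w|$. Applying the maximum principle and letting $R\to\infty$, we get $w\leq Gh_+$. In the same way $-w\leq Gh_-$. Hence
$$
|w|\leq\max\{Gh_+,Gh_-\}\leq Gh_++Gh_-=G(|\Delta w|) \,.
$$
If $\Delta w$ takes both signs, then $Gh_+$ and $Gh_-$ are both positive in $H$, so the second inequality is strict wherever $G(|\Delta w|)$ is finite. At all other points $|w|<\infty=G(|\Delta w|)$.
\end{proof}

%%%%%%%%%%%%%%%%%%

\end{document}
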